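\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Rk}{Remark}
\def\RR{{\mathbb R}}
\def\e{\varepsilon}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cH{{\mathcal H}}

\title[Optimal stability in the Hardy--Littlewood inequality]{The optimal modulus of stability in the Hardy--Littlewood rearrangement inequality and some applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal modulus of $L^p$ stability in the Hardy--Littlewood inequality, for every measurable weight, every minimizing profile and every $1\le p<\infty$. It is given exactly by a minimization over convex Casimir functions, and up to a factor $(2p)^{1/p}$ by an explicit integral over level sets. The explicit formula is exact for $p=2$, and the factor $2$ is best possible for $p=1$. The same modulus controls functions which are not equimeasurable with the profile. In particular we obtain a necessary and sufficient condition for Lemou's quadratic $L^1$ inequality, and its asymptotically sharp constant for absolutely continuous profiles. Applications are given to the Vlasov--Poisson and 2D Euler systems, and to a recent conjecture on the quantitative Talenti inequality.
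\end{abstract}
\maketitle

\section{Motivations and main results}

Among nonnegative functions with a prescribed distribution, the energy $\int\sigma f$ is minimized by a nonincreasing function $q$ of the weight $\sigma$. This is one form of the Hardy--Littlewood inequality. For an evolution which preserves the distribution and the energy, a bound on $f-q$ by the energy excess is a stability estimate. Our purpose is to find the best such bound for each pair $(q,\sigma)$.

Extending an inequality of Marchioro and Pulvirenti \cite{MP}, Lemou \cite[Theorem 1]{L} proved that every $f$ equimeasurable with $q$ satisfies
\begin{equation}\label{lemou}
\|f-q\|_{L^1}^2\le K_L\int_\Omega\sigma(f-q)\,dx,\qquad K_L=4\int_0^{\|q\|_{L^\infty}}\frac{dt}{H_\sigma(\mu_q(t))}.
\end{equation}
Here $\mu_q$ is the distribution function of $q$, and in terms of the increasing rearrangement $b_\sigma$ of $\sigma$,
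$$H_\sigma(\mu)=\inf_{s}\frac1{s^2}\int_0^s\big(b_\sigma(\mu+y)-b_\sigma(\mu-y)\big)\,dy .$$
Among other assumptions, the relevant level sets of $\sigma$ must be negligible. For general $f$, correction terms involving $b_\sigma$ are added to the energy excess. Earlier, Cianchi and Ferone \cite{CF} had obtained H\"older estimates in $L^p$, assuming the integrability of a negative power of $b_\sigma'$ and a Lorentz-type bound on $q$. Further estimates for particular weights or profiles can be found in \cite{MR,CL,YY}, and Lemou's bound is an ingredient of the recent quantitative Talenti inequality \cite{ALM}.

These results give sufficient conditions, and their sharpness is tested on special profiles. The difficulty in proving a converse to \eqref{lemou} is that its proof optimizes each level set separately. The optimal sets are in general not nested, so they are not the level sets of any function. We show that a suitable level-by-level optimization nevertheless loses only a universal factor, in every $L^p$ and with no assumption on $\sigma$.

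The comparison of level sets in our explicit upper bound follows \cite{MP,L}. The converse uses Kantorovich duality and the usual transform of a dual potential \cite{V}, and the dual variables turn out to be the convex Casimir functions of Arnold's method \cite{A}. For the single case $\Omega=(0,1)$, $\sigma=x$, $q=1-x$, $p=1$, our extremal problem is the comparison of Spearman's rho with Spearman's footrule, which Ansari and Rockel \cite{AR} recently solved by transport duality.

Subsection 1.1 contains the functional inequalities, and subsections 1.2--1.4 the applications. The former are proved in section 2 and the latter in section 3.

\subsection{Definitions and main results}

Let $\Omega\subset\RR^d$ be measurable, with Lebesgue measure $0<|\Omega|\le\infty$. Let $\cF$ be the set of measurable $f:\Omega\to[0,\infty)$ such that $\mu_f(t)=|\{f>t\}|$ is finite for all $t>0$. We write $f\sim g$ if $\mu_f=\mu_g$. For $f\in\cF$, a measurable $\sigma:\Omega\to\RR$ and $0<s<|\Omega|$, set
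$$f^\sharp(s)=\inf\{t>0:\mu_f(t)\le s\},\quad a_\sigma(e)=|\{\sigma\le e\}|,\quad b_\sigma(s)=\inf\{e:a_\sigma(e)>s\}.$$
The Schwarz rearrangement is denoted by $f^*$. We define the energy excess in a way which requires no integrability.

\begin{Definition}
The \emph{deficits} of a set $E\subset\Omega$ of finite measure and of $f\in\cF$ are
$$D_\sigma[E]=\int_\RR\min\big\{|E\cap\{\sigma>e\}|,\ |\{\sigma\le e\}\setminus E|\big\}\,de,\qquad D_\sigma(f)=\int_0^\infty D_\sigma[\{f>t\}]\,dt .$$
We call $q\in\cF$ \emph{$\sigma$-minimal} if $D_\sigma(q)=0$ and $q$ is not a.e.\ constant.
\end{Definition}

Every nonconstant $q=F(\sigma)\in\cF$ with $F$ nonincreasing is $\sigma$-minimal, because $\{q>t\}$ and $\{\sigma\le e\}$ are nested. This includes the nonconstant $\sigma$-rearrangements of \cite{L}. By Lemma \ref{lem1} below, $D_\sigma$ is the usual deficit: whenever the integrals converge absolutely,
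\begin{align}
D_\sigma(f)&=\int_\Omega\sigma f\,dx-\int_0^{|\Omega|}b_\sigma f^\sharp\,ds,\label{def1}\\
D_\sigma(f)&=\int_\Omega\sigma(f-q)\,dx\qquad\text{if $q$ is $\sigma$-minimal and $f\sim q$}.\label{def2}
\end{align}

Fix a $\sigma$-minimal $q$ and $1\le p<\infty$. Let $I=(\operatorname{ess\,inf}q,\operatorname{ess\,sup}q)$. We may assume that $q$ takes its values in $\overline I$. Put $\e_t(x)=1$ if $q(x)\le t$ and $\e_t(x)=-1$ otherwise. We use the convention $0^0=1$.

\begin{Definition}
For $\kappa\ge0$ and a nonincreasing function $c:I\to\RR$, let
$$\Phi_{\kappa,c}(x)=\sup_{u\in I}\Big\{|u-q(x)|^p+\int_{q(x)}^u\big(c(t)-\kappa\sigma(x)\big)\,dt\Big\}\in[0,\infty].$$
The oriented integral lies in $(-\infty,+\infty]$ since $c$ is nonincreasing. For $\delta\ge0$ we set
\begin{equation}\label{M}
M_p(\delta)^p=\inf_{\kappa,c}\Big\{\kappa\delta+\int_\Omega\Phi_{\kappa,c}\,dx\Big\}.
\end{equation}
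We also define, for $t\in I$,
\begin{equation}\label{Lk}
L_\kappa(t)=\inf_{e\in\RR}\int_\Omega\Big(p|t-q|^{p-1}+\e_t\,(e-\kappa\sigma)\Big)_+dx,
\end{equation}
and
\begin{equation}\label{W}
N_p(\kappa)=\int_IL_\kappa(t)\,dt,\qquad W_p(\delta)^p=\inf_{\kappa\ge0}\big\{\kappa\delta+N_p(\kappa)\big\}.
\end{equation}
\end{Definition}

Unlike $M_p$, the function $W_p$ involves only integrals and minimizations over one real variable. Here is our main result.

\begin{Thm}[The optimal refined Hardy--Littlewood inequality]\label{thm1}
Let $\sigma:\Omega\to\RR$ be measurable, let $q$ be $\sigma$-minimal, and let $1\le p<\infty$.
\begin{itemize}
\item[i)] Every $f\in\cF$ with finite deficit satisfies
\begin{equation}\label{main}
\|f-q\|_{L^p}\le\|f^\sharp-q^\sharp\|_{L^p}+M_p\big(D_\sigma(f)\big).
\end{equation}
\item[ii)] The modulus $M_p$ is optimal: for every $\delta>0$,
$$M_p(\delta)=\sup\big\{\|f-q\|_{L^p}:\ f\sim q,\ D_\sigma(f)\le\delta\big\}.$$
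\item[iii)] For every $\delta>0$,
\begin{equation}\label{two}
(2p)^{-1/p}\,W_p(2\delta)\le M_p(\delta)\le W_p(\delta).
\end{equation}
For $p=2$ we have $M_2(\delta)^2=W_2(\delta)^2=\inf_{\kappa\ge0}\{\kappa\delta+D_{\kappa\sigma+2q}(q)\}$.
\item[iv)] If $q\in L^p$ and $|\{\sigma=e,\ q>0\}|=0$ for all $e$, then $W_p(\delta)\to0$ as $\delta\to0$.
\end{itemize}
\end{Thm}

\begin{Rk}
If $C$ is a finite convex function with $C'=-c$, then $\Phi_{\kappa,c}$ is the least error term in the pointwise inequality
$$|u-q|^p\le\kappa\sigma(u-q)+C(u)-C(q)+\Phi_{\kappa,c}.$$
Assertion ii) therefore says that the energy-Casimir method, with one convex Casimir function depending on $\delta$, always reaches the best possible estimate.
\end{Rk}

\begin{Rk}
We have $(2p)^{1/p}<2.1$ for all $p$. The next theorem shows that both sides of \eqref{two} are sharp for $p=1$. We do not know the best constant on the left of \eqref{two} for $p\ne1,2$.
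\end{Rk}

We turn to the quadratic $L^1$ inequality. Let $K_{\rm opt}\in[0,\infty]$ be the best constant in
\begin{equation}\label{quad}
\|f-q\|_{L^1}\le\|f^\sharp-q^\sharp\|_{L^1}+\big(K\,D_\sigma(f)\big)^{1/2},\qquad f\in\cF .
\end{equation}
By Theorem \ref{thm1}, $K_{\rm opt}=\sup_{\delta>0}M_1(\delta)^2/\delta$, and it is unchanged if one only allows $f\sim q$.

\begin{Thm}[The quadratic $L^1$ inequality]\label{thm2}
Let $q$ be $\sigma$-minimal.
\begin{itemize}
\item[i)] With $\mu=\mu_q(t)$, we have
\begin{equation}\label{N1}
N_1(\kappa)=\int_I\int_0^{\min(\mu,|\Omega|-\mu)}\Big(2-\kappa\big[b_\sigma(\mu+s)-b_\sigma(\mu-s)\big]\Big)_+ds\,dt .
\end{equation}
Inequality \eqref{quad} holds with a finite constant if and only if $\cK:=4\sup_{\kappa>0}\kappa N_1(\kappa)$ is finite. More precisely,
\begin{equation}\label{KK}
\tfrac12\,\cK\le K_{\rm opt}\le\cK,
\end{equation}
and each of these bounds is attained by some pair $(q,\sigma)$ with $0<\cK<\infty$.
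\item[ii)] Under the assumptions of \cite{L} on $\sigma$ we have $\cK\le K_L$, and it can happen that $\cK<\infty=K_L$.
\item[iii)] Let $q=F(\sigma)$, where $F:\RR\to[0,\infty)$ is nonincreasing and absolutely continuous. Assume that $F'$ vanishes outside a compact interval, and that $a_\sigma$ is finite and Lipschitz on a neighborhood of this interval. Then
\begin{equation}\label{asym}
\lim_{\delta\to0}\frac{M_1(\delta)^2}{\delta}=2\int_\Omega|F'(\sigma(x))|\,dx .
\end{equation}
\end{itemize}
\end{Thm}

For the Schwarz rearrangement, the two-sided bounds identify the profiles for which a given power law holds. We write $\|q\|_{r,\infty}=\sup_s s^{1/r}q^\sharp(s)$.

\begin{Cor}\label{cor}
Let $\Omega=\RR^d$, $\sigma=|x|^m$ with $m>0$, $\gamma=m/d$, and let $q=q^*\in\cF$ be nonzero.
\begin{itemize}
\item[i)] $K_{\rm opt}$ is comparable to $\int_I\mu_q(t)^{1-\gamma}dt$, with constants depending only on $m$ and $d$.
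\item[ii)] Let $1\le p<\infty$, and let $\theta$ and $r$ satisfy
$$0<\theta<\frac1{p\max(2,1+\gamma)},\qquad\frac1p=\frac{1-\theta}r+\theta(1+\gamma).$$
The best constant $C_0\in[0,\infty]$ in
$$\|f-q\|_{L^p}\le\|f^*-q\|_{L^p}+C_0\,D_\sigma(f)^\theta,\qquad f\in\cF,$$
is comparable to $\|q\|_{r,\infty}^{1-\theta}$, with constants depending only on $m,d,p,\theta$.
\end{itemize}
\end{Cor}

For these weights on a ball and $f\sim q$, the inequality of \cite{CF} gives the exponents in ii) when $q$ belongs to the Lorentz space $L^{r,Q}$, with $Q=p(1-\theta)/(1-p\theta)<\infty$. The corollary replaces this by the weak space $L^{r,\infty}$, and shows that no weaker condition suffices.

\subsection{Application 1: the gravitational Vlasov--Poisson system}

For $f=f(x,v)\ge0$ on $\RR^6$, let
$$\phi_f=-\frac1{4\pi|x|}*\int f\,dv,\qquad\cH(f)=\frac12\int|v|^2f\,dxdv-\frac12\|\nabla\phi_f\|_{L^2}^2 .$$
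As in \cite{LMR,L}, consider a nonzero compactly supported steady state $f_0=F(\sigma)$, where $\sigma=|v|^2/2+\phi_{f_0}(x)$. The function $F$ is continuous, vanishes on $[e_0,\infty)$ for some $e_0<0$, and is $C^1$ and decreasing on $(-\infty,e_0)$.

\begin{Thm}\label{thmVP}
Let $f\ge0$ with $(1+|v|^2)f\in L^1$ and $\nabla\phi_f\in L^2$, and set
$$\Delta(f)=\cH(f)-\cH(f_0)+\tfrac12\|\nabla\phi_f-\nabla\phi_{f_0}\|_{L^2}^2+\|\phi_{f_0}\|_{L^\infty}\|f^*-f_0^*\|_{L^1}.$$
Then $\Delta(f)\ge0$ and, for $1\le p<\infty$,
$$\|f-f_0\|_{L^p}\le\|f^*-f_0^*\|_{L^p}+C(f_0,p)\,\Delta(f)^{1/(2p)} .$$
For $p=1$ and $\Delta(f)\to0$, the constant can be taken to be $\big(2\int|F'(\sigma)|\,dxdv\big)^{1/2}+o(1)$.
\end{Thm}

This extends the global control in \cite[Theorem 2]{L} to every $L^p$, with no $L^\infty$ bound on $f$. As in that paper, the potential term in $\Delta(f)$ has to be estimated separately, by the local coercivity result of \cite{LMR}.

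\subsection{Application 2: unbounded vortices of the 2D Euler system}

The estimates of \cite{MP,L,CL} for radial monotone vortices concern bounded profiles. For bounded compactly supported profiles, Choi and Lim \cite{CL} obtain the exponent $1/(2p)$ in $L^p$. The next result allows singular cores such as $|x|^{-2/r}$.

\begin{Thm}\label{thmE}
Let $1\le p<r<\infty$, $\theta=\frac{r-p}{p(2r-1)}$, and let $q=q^*\in L^{r,\infty}(\RR^2)$ be nonzero. Let $\omega(t)\ge0$ be the vorticity of a solution of the Euler equation on $\RR^2$, with $(1+|x|^2)\omega_{in}\in L^1$. Assume that $\omega(t)\sim\omega_{in}$ and $\int|x|^2\omega(t)\le\int|x|^2\omega_{in}$ for all $t\ge0$. Then
$$\sup_{t\ge0}\|\omega(t)-q\|_{L^p}\le\|\omega_{in}-q\|_{L^p}+C(p,r)\,\|q\|_{r,\infty}^{1-\theta}\Big(\int|x|^2(\omega_{in}-\omega_{in}^*)\,dx\Big)^\theta .$$
If $q$ is supported in $B(0,R)$, the last integral is at most $\int\max(|x|^2,R^2)|\omega_{in}-q|\,dx$.
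\end{Thm}

Our optimality statements concern the functional inequalities. We do not claim that solutions of either system saturate them.

\subsection{Application 3: sharpness of the quantitative Talenti inequality}

Let $B$ be the unit ball of $\RR^d$, $d\ge2$, and let $u_f\in H^1_0(B)$ solve $-\Delta u_f=f$. Functions on $B$ are extended by zero. For bounded $f\ge0$ and a class of increasing convex functions $j$, Acampora, Lamboley and Mazari-Fouquer \cite{ALM} prove that $\int j(u_{f^*})-\int j(u_f)$ controls $\inf_z\|f-f^*(\cdot-z)\|_{L^1}^2$. They note that the exponent $2$ is sharp for characteristic functions, and conjecture that it is sharp for each fixed profile $f^*$ and each $j$. We confirm this for every nonconstant profile. (A constant has no other rearrangement in $B$.)

\begin{Thm}\label{thmT}
Let $q=q^*$ be bounded and nonconstant on $B$, and let $j:[0,\infty)\to\RR$ be convex and nondecreasing. There is $C>0$ such that, for every small $\delta>0$, some $f\sim q$ on $B$ satisfies
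$$\int_Bj(u_q)-\int_Bj(u_f)\le C\delta,\qquad C^{-1}\delta\le\inf_{z\in\RR^d}\|f-q(\cdot-z)\|_{L^1}^2\le C\delta .$$
\end{Thm}

\section{Proofs of the functional inequalities}

\subsection{Properties of the deficit}

Adding and subtracting $|E\cap\{\sigma\le e\}|$ in the definition gives
\begin{equation}\label{alt}
D_\sigma[E]=\int_\RR\Big(\min\{|E|,a_\sigma(e)\}-|E\cap\{\sigma\le e\}|\Big)\,de .
\end{equation}
Also $\{b_\sigma<e\}\subset(0,a_\sigma(e))\subset\{b_\sigma\le e\}$. Hence, for all but countably many $e$,
\begin{equation}\label{ab}
\{b_\sigma\le e\}=(0,a_\sigma(e))\quad\text{up to a null set}.
\end{equation}
If $a_\sigma(e)$ is finite for some $e$, then $a_\sigma(-\infty)=0$ and $b_\sigma$ is real-valued.

\begin{Lemma}\label{lem1}
\begin{itemize}
\item[i)] If $|E|<\infty$ and $e\in\RR$, then
$$D_\sigma[E]\le\int_E(\sigma-e)_+dx+\int_{\Omega\setminus E}(e-\sigma)_+dx .$$
If $E$ and $\Omega\setminus E$ have positive measure, equality holds for some $e$. Otherwise $D_\sigma[E]=0$.
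\item[ii)] Identity \eqref{def1} holds when its integrals converge absolutely.
\item[iii)] Let $q$ be $\sigma$-minimal. For a.e.\ $t\in I$ there is $e_t\in\RR$ with $\e_t(\sigma-e_t)\ge0$ a.e., and $a_\sigma(e)<\infty$ for $e<e_t$. For such $t$, if $f\sim q$ and $G_t=\{f>t\}\triangle\{q>t\}$, then
\begin{equation}\label{Gt}
\int_{G_t}\e_t\,dx=0,\qquad D_\sigma[\{f>t\}]=\int_{G_t}\e_t\,\sigma\,dx .
\end{equation}
Moreover \eqref{def2} holds when $\sigma(f-q)\in L^1$.
\end{itemize}
\end{Lemma}

\begin{proof}
i) Let $U(y)=|E\cap\{\sigma>y\}|$ and $V(y)=|\{\sigma\le y\}\setminus E|$. The right-hand side equals $\int_e^\infty U+\int_{-\infty}^eV$, which is at least $\int\min(U,V)$. If $E$ or its complement is null, then $\min(U,V)=0$. Otherwise $U$ decreases from $|E|>0$ to $0$, and $V$ increases to a positive limit. If $V\equiv\infty$, both sides are infinite. If not, $V(-\infty)=0$, and equality holds at a point where $U-V$ changes sign.

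ii) Let $E=\{f>t\}$. By \eqref{ab}, the integrand of \eqref{alt} is the difference of the cumulative distribution functions of $b_\sigma$ on $(0,|E|)$ and of $\sigma$ on $E$. So $D_\sigma[E]=\int_E\sigma-\int_0^{|E|}b_\sigma$, and we integrate in $t$.

iii) The existence of $e_t$ follows from i), since $D_\sigma[\{q>t\}]=0$ for a.e.\ $t$. Put $E=\{f>t\}$ and $E'=\{q>t\}$. The first identity in \eqref{Gt} says that $|E|=|E'|$. Up to null sets, $\{\sigma\le e\}$ is contained in $E'$ for $e<e_t$, and contains $E'$ for $e>e_t$. The integrand of \eqref{alt} is $|(E'\setminus E)\cap\{\sigma\le e\}|$ in the first case and $|(E\setminus E')\cap\{\sigma>e\}|$ in the second. Hence $D_\sigma[E]=\int_{G_t}\e_t(\sigma-e_t)$, which gives \eqref{Gt}. Finally $\int_I\e_t\mathbf 1_{G_t}\,dt=f-q$ a.e., so \eqref{def2} follows from Fubini's theorem.
\end{proof}

By i), the infimum in \eqref{Lk} is attained and
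\begin{equation}\label{LD}
L_\kappa(t)=D_{\kappa\sigma-p\e_t|t-q|^{p-1}}[\{q>t\}].
\end{equation}
In particular $L_\kappa$ is measurable. We next study how the deficit depends on the weight. The norm estimate below is the classical contractivity of rearrangements, which we prove because $\rho$ need not be integrable.

\begin{Lemma}\label{lem2}
Let $\rho:\Omega\to\RR$ be measurable, with $a_\rho(e)<\infty$ for some $e$. Let $w$ be bounded and vanish outside a set of finite measure. Put $\tau=\rho-w$ and $h=b_\rho-b_\tau$. Then $\|h\|_{L^r}\le\|w\|_{L^r}$ for $1\le r\le\infty$, and for $|E|<\infty$,
\begin{equation}\label{pert}
D_\tau[E]=D_\rho[E]-\int_Ew\,dx+\int_0^{|E|}h\,ds .
\end{equation}
\end{Lemma}

\begin{proof}
Both $b_\rho$ and $b_\tau$ are real-valued. Let $k\ge0$. By \eqref{ab}, for a.e.\ $e$,
$$|\{b_\tau\le e<b_\rho-k\}|=|\{s:a_\rho(e+k)\le s<a_\tau(e)\}|\le|\{\tau\le e<\rho-k\}| .$$
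Integration in $e$ gives $\int(h-k)_+\le\int(w-k)_+$. Exchanging $\rho$ and $\tau$ and adding, we get $\int(|h|-k)_+\le\int(|w|-k)_+$. This proves the estimate for $r=1$ and $r=\infty$, and integration against $k^{r-2}dk$ proves it for the other $r$.

The integrands of \eqref{alt} for $\tau$ and for $\rho$ differ a.e.\ by
$$\int_0^{|E|}\big(\mathbf 1_{b_\tau\le e}-\mathbf 1_{b_\rho\le e}\big)ds-\int_E\big(\mathbf 1_{\tau\le e}-\mathbf 1_{\rho\le e}\big)dx .$$
This is integrable in $e$, with integral $\int_0^{|E|}h-\int_Ew$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

We shall use twice that, for a nonincreasing $g:I\to\RR$,
\begin{equation}\label{mono}
\sup_{u\in I}\int_{q(x)}^ug(t)\,dt=\int_I\big(\e_t(x)g(t)\big)_+dt .
\end{equation}
Indeed, the set of $t\ne q(x)$ where $\e_t(x)g(t)>0$ is either empty or an interval with endpoint $q(x)$.

\medskip
\emph{Step 1: proof of \eqref{main}.}
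Take $\kappa$, $c$ and $0<R<\infty$ with $\kappa D_\sigma(f)+\int\Phi_{\kappa,c}\le R^p$. It suffices to prove that $\|f-q\|_{L^p}\le\|f^\sharp-q^\sharp\|_{L^p}+R$.

Let $p'$ be the conjugate exponent. Let $w$ be a bounded function with $\|w\|_{L^{p'}}\le pR^{p-1}$, which vanishes outside a set of finite measure on which $f$ and $q$ are bounded. Put $Y=(p-1)|w/p|^{p'}$ if $p>1$, and $Y=0$ if $p=1$. Then $\int Y\le(p-1)R^p$, and $w(u-q)\le|u-q|^p+Y$ by Young's inequality. With $\tau=\kappa\sigma-w$, we deduce from \eqref{mono} that
$$\int_I\big(\e_t\,(c(t)-\tau)\big)_+dt\le\Phi_{\kappa,c}+Y\quad\text{a.e.\ in }\Omega .$$
Integrating in $x$ and using Lemma \ref{lem1} i) with $e=c(t)$, we obtain
\begin{equation}\label{Dtau}
D_\tau(q)\le\int_\Omega\Phi_{\kappa,c}\,dx+(p-1)R^p .
\end{equation}
Now apply Lemma \ref{lem2} with $\rho=\kappa\sigma$, as Lemma \ref{lem1} iii) allows, to $\{f>t\}$ and to $\{q>t\}$. Since $D_\tau[\{f>t\}]\ge0$ and $D_\sigma[\{q>t\}]=0$, we get for a.e.\ $t>0$
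$$\int_{\{f>t\}}w-\int_{\{q>t\}}w\le\kappa D_\sigma[\{f>t\}]+D_\tau[\{q>t\}]+\int_{\mu_q(t)}^{\mu_f(t)}h\,ds .$$
We integrate in $t$ and use \eqref{Dtau} and $\|h\|_{L^{p'}}\le pR^{p-1}$:
$$\int_\Omega w(f-q)\le\kappa D_\sigma(f)+D_\tau(q)+\int|h|\,|f^\sharp-q^\sharp|\le pR^{p-1}\big(R+\|f^\sharp-q^\sharp\|_{L^p}\big).$$
The supremum of the left-hand side over $w$ is $pR^{p-1}\|f-q\|_{L^p}$. This proves i).

\medskip
\emph{Step 2: a discrete dual problem.}
Fix $\delta>0$ and let $S$ be the supremum in ii). Step 1 gives $S\le M_p(\delta)$. For the converse we may assume $S<\infty$.

For large $n$, the set $X_n=\{x\in\Omega:\max(|x|,|\sigma(x)|,q(x))\le n\}$ has positive finite measure, and $\delta_n=\delta-1/n>0$. Partition $X_n$, up to a null set, into finitely many sets $P_i$ of measure $m_i>0$. Let $q_i,\sigma_i$ be the values of $q,\sigma$ at a point of $P_i$. We take the partition so fine that $q$ and $\sigma$ oscillate by at most $1/n$ on each $P_i$, and that the functions $|q(y)-q(x)|^p$ and $\sigma(x)(q(y)-q(x))$ oscillate by at most $1/(n|X_n|)$ on each $P_i\times P_j$.

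Let $V_n$ be the maximum of $\sum_{i,j}\pi_{ij}|q_j-q_i|^p$ under the constraints
$$\pi_{ij}\ge0,\qquad\sum_j\pi_{ij}=m_i,\qquad\sum_i\pi_{ij}=m_j,\qquad\sum_{i,j}\pi_{ij}\sigma_i(q_j-q_i)\le\delta_n .$$
They define a compact set which contains the diagonal matrix with entries $m_i$. Given a maximizer, choose partitions $P_i=\bigcup_jA_{ij}$ and $P_j=\bigcup_iB_{ij}$ with $|A_{ij}|=|B_{ij}|=\pi_{ij}$. Let $f$ equal $q$ outside $X_n$, and let $f$ have on $A_{ij}$ the distribution that $q$ has on $B_{ij}$. These choices are possible because Lebesgue measure has no atoms. Then $f\sim q$, $D_\sigma(f)\le\delta$ by \eqref{def2}, and $\|f-q\|_{L^p}^p\ge V_n-1/n$. Hence $V_n\le S^p+1/n$.

Linear programming duality gives $\kappa_n\ge0$ and real numbers $\alpha_i,\beta_j$ such that
\begin{equation}\label{LP}
\alpha_i+\beta_j\ge|q_j-q_i|^p-\kappa_n\sigma_i(q_j-q_i),\qquad\kappa_n\delta_n+\sum_im_i(\alpha_i+\beta_i)=V_n .
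\end{equation}
Taking $i=j$ shows that $\alpha_i+\beta_i\ge0$, so the sequence $\kappa_n$ is bounded. Define
$$C_n(u)=\max_i\big\{|u-q_i|^p-\kappa_n\sigma_i(u-q_i)-\alpha_i\big\},\qquad u\in\RR .$$
This function is convex, and $C_n(q_j)\le\beta_j$ by \eqref{LP}. Let $-c_n$ be its right derivative. Then $c_n$ is nonincreasing, and $\int_{q_i}^uc_n=C_n(q_i)-C_n(u)$. Therefore, for all $i$ and $u$,
\begin{equation}\label{disc}
|u-q_i|^p+\int_{q_i}^u\big(c_n(t)-\kappa_n\sigma_i\big)\,dt\le\alpha_i+\beta_i .
\end{equation}

\medskip
\emph{Step 3: passage to the limit.}
Let $q^n,\sigma^n,\varphi^n$ be equal to $q_i,\sigma_i,\alpha_i+\beta_i$ on $P_i$, and to $0$ outside $X_n$. Then $q^n\to q$ and $\sigma^n\to\sigma$ a.e. By Helly's selection theorem, along a subsequence $\kappa_n\to\kappa$ and $c_n\to c$ pointwise, where $c:\RR\to[-\infty,\infty]$ is nonincreasing. Put $\varphi=\liminf\varphi^n$ along this subsequence. By \eqref{LP} and Fatou's lemma,
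\begin{equation}\label{fatou}
\kappa\delta+\int_\Omega\varphi\,dx\le S^p .
\end{equation}
Since $c_n$ is nonincreasing,
\begin{equation}\label{split}
\int_{q^n}^uc_n\,dt=(u-q^n)\,c_n(u)+\Big|\int_{q^n}^u|c_n(t)-c_n(u)|\,dt\Big| .
\end{equation}
Let $u\in I$. If $c(u)=+\infty$, then \eqref{disc} and \eqref{split} give $\varphi=\infty$ a.e.\ on $\{q<u\}$. If $c(u)=-\infty$, they give $\varphi=\infty$ a.e.\ on $\{q>u\}$. Both sets have positive measure, so \eqref{fatou} forces $c$ to be finite on $I$. Fatou's lemma in \eqref{split} now yields $\liminf\int_{q^n}^uc_n\ge\int_q^uc$ for all $u\in I$. Thus \eqref{disc} implies $\Phi_{\kappa,c}\le\varphi$ a.e., and \eqref{fatou} gives $M_p(\delta)\le S$.

This proves ii), and shows that the pair $(\kappa,c)$ attains the infimum in \eqref{M}. When $p=2$, the function $C_n(u)-u^2$ is a maximum of affine functions. In that case $c(t)+2t$ is nonincreasing for this optimal pair.

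\medskip
\emph{Step 4: the upper bound in \eqref{two}.}
Let $f\sim q$ with $D_\sigma(f)\le\delta$. For a.e.\ $t\in I$ and every $e\in\RR$, \eqref{Gt} gives
$$\int_{G_t}p|t-q|^{p-1}dx=\kappa D_\sigma[\{f>t\}]+\int_{G_t}\Big(p|t-q|^{p-1}+\e_t(e-\kappa\sigma)\Big)dx .$$
For the optimal $e$ in \eqref{Lk}, the last integral is at most $L_\kappa(t)$. Integration in $t$ gives $\|f-q\|_{L^p}^p\le\kappa\delta+N_p(\kappa)$. By ii), $M_p(\delta)\le W_p(\delta)$.

\medskip
\emph{Step 5: the lower bound in \eqref{two}.}
Let $(\kappa,c)$ be any admissible pair. Fix $x$ and put $g(t)=\e_t(x)(c(t)-\kappa\sigma(x))$. On each side of $q=q(x)$, the function $g$ is nonincreasing in $|t-q|$. Suppose that $u\in I$, $u>q$ and $|u-q|^{p-1}+g(u)>0$. For $q<t<u$, the quantity $|u-q|^{p-1}+g(t)$ is then positive and at least $|t-q|^{p-1}+g(t)$. Hence
$$\int_q^u\big(|t-q|^{p-1}+g(t)\big)_+dt\le|u-q|^p+\int_q^ug\,dt\le\Phi_{\kappa,c}(x).$$
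Taking the supremum over such $u$, we get the same bound for the integral over $I\cap(q,\infty)$. The argument applies equally to $I\cap(-\infty,q)$, so
$$\int_I\big(|t-q|^{p-1}+g(t)\big)_+dt\le2\,\Phi_{\kappa,c}(x).$$
Multiply by $p$, integrate in $x$, and take $e=pc(t)$ in \eqref{Lk}. This gives $N_p(p\kappa)\le2p\int\Phi_{\kappa,c}$, and so
$$W_p(2\delta)^p\le2p\kappa\delta+N_p(p\kappa)\le2p\Big(\kappa\delta+\int_\Omega\Phi_{\kappa,c}\,dx\Big).$$
The infimum over $(\kappa,c)$ completes the proof of \eqref{two}.

Let $p=2$. If $M_2(\delta)<\infty$, take the optimal pair of Step 3. Applying \eqref{mono} to the nonincreasing function $2(t-q)+c(t)-\kappa\sigma$, we find
$$\Phi_{\kappa,c}=\int_I\big(2|t-q|+\e_t(c(t)-\kappa\sigma)\big)_+dt .$$
Hence $N_2(\kappa)\le\int\Phi_{\kappa,c}$ and $W_2(\delta)\le M_2(\delta)$. The weight in \eqref{LD} is $\kappa\sigma+2q-2t$, and additive constants do not affect deficits. So $N_2(\kappa)=D_{\kappa\sigma+2q}(q)$, which proves iii).

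\medskip
\emph{Step 6: proof of iv).}
Take $e=\kappa e_t-pt^{p-1}$ in \eqref{Lk}. The integrand vanishes on $\{q\le t\}$, so
$$L_\kappa(t)\le\int_{\{q>t\}}\big(p(q-t)^{p-1}+pt^{p-1}-\kappa(e_t-\sigma)\big)_+dx .$$
For $\kappa=0$, the right-hand side has integral at most $2\|q\|_{L^p}^p$ over $I$. By assumption $\sigma<e_t$ a.e.\ on $\{q>t\}$. Dominated convergence gives $N_p(\kappa)\to0$ as $\kappa\to\infty$, and iv) follows.\qed

\subsection{Proof of Theorem \ref{thm2}}

Here $p=1$, $a=a_\sigma$ and $b=b_\sigma$.

\medskip
\emph{Step 1: proof of \eqref{N1} and \eqref{KK}.}
For $\kappa=0$, \eqref{LD} gives $L_0(t)=2\min(\mu,|\Omega|-\mu)$. For $\kappa>0$, since $\{q>t\}$ and the sublevel sets of $\sigma$ are nested, it gives
\begin{equation}\label{La}
L_\kappa(t)=\int_\RR\min\Big\{\Big(\mu-a\big(\tfrac{e-1}\kappa\big)\Big)_+,\ \Big(a\big(\tfrac{e+1}\kappa\big)-\mu\Big)_+\Big\}\,de .
\end{equation}
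The integrand can exceed $s>0$ only if $s<\min(\mu,|\Omega|-\mu)$. For a.e.\ such $s$ it does so, up to endpoints, exactly when $\kappa b(\mu+s)-1<e<\kappa b(\mu-s)+1$. The layer cake formula proves \eqref{N1}.

Since $N_1(\kappa)\le\cK/(4\kappa)$, we have $M_1(\delta)\le W_1(\delta)\le\sqrt{\cK\delta}$, so $K_{\rm opt}\le\cK$. Conversely, suppose that $K_{\rm opt}<\infty$. By \eqref{two}, $W_1(\delta)\le2M_1(\delta/2)\le\sqrt{2K_{\rm opt}\delta}$ for $\delta>0$. In particular $N_1\not\equiv\infty$ and $W_1(0)=0$. By \eqref{N1} and Fatou's lemma, $N_1$ is convex, nonincreasing and lower semicontinuous on $[0,\infty)$. It is therefore the supremum of its affine minorants, whose slopes are nonpositive. Thus
$$N_1(\kappa)=\sup_{\delta\ge0}\big(W_1(\delta)-\kappa\delta\big)\le\frac{K_{\rm opt}}{2\kappa},$$
that is, $\cK\le2K_{\rm opt}$.

\medskip
\emph{Step 2: equality cases and comparison with $K_L$.}
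Let $\Omega=(0,1)$ and $\sigma=x$. Then \eqref{N1} gives $\cK=4|I|$. For $q=\mathbf 1_{(0,1/2)}$, exchanging the intervals of length $s$ on the two sides of $1/2$ produces distance $2s$ and deficit $s^2$. So $K_{\rm opt}=4=\cK$. On the other hand, whenever $|\Omega|=1$, $0\le\sigma\le1$, $q=1-\sigma$ and $f\sim q$, we have
\begin{equation}\label{lin}
D_\sigma(f)=\int q(q-f)=\tfrac12\|f-q\|_{L^2}^2\ge\tfrac12\|f-q\|_{L^1}^2 .
\end{equation}
For $q=1-x$ this and \eqref{KK} give $K_{\rm opt}=2=\cK/2$, which completes the proof of i).

The inner integral in \eqref{N1} equals
$$\sup_s\Big\{2s-\kappa\int_0^s\big(b(\mu+y)-b(\mu-y)\big)dy\Big\}\le\sup_s\big\{2s-\kappa H_\sigma(\mu)s^2\big\}\le\frac1{\kappa H_\sigma(\mu)} .$$
Hence $\cK\le K_L$. Now let $\sigma$ be the increasing generalized inverse of the Cantor function on $(0,1)$, and let $q=1-\sigma$. This weight is bounded and strictly increasing, so it is admissible in \cite{L}. By \eqref{lin} and \eqref{KK}, $\cK\le4$. Suppose that $1-t$ lies in one of the $2^{n-1}$ gaps of length $3^{-n}$ of the Cantor set. Then $\mu=\mu_q(t)$ is an odd multiple of $2^{-n}$, and $b$ oscillates by $3^{1-n}$ on $(\mu-2^{-n},\mu+2^{-n})$. So $H_\sigma(\mu)\le2^n3^{1-n}$, and
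$$K_L\ge4\sum_{n\ge1}\frac{2^{n-1}3^{-n}}{2^n3^{1-n}}=\infty .$$

\medskip
\emph{Step 3: proof of \eqref{asym}.}
Let $A=\int_\Omega|F'(\sigma)|\,dx=\int|F'|a'\,de$. For $\inf F<t<\sup F$ we take $e_t=\min\{e:F(e)\le t\}$, so that $F(e)>t$ if and only if $e<e_t$.

For the upper bound, choose $c(t)=\kappa e_t$. Then $\Phi_{\kappa,c}$ is at most the larger of the two integrals of $(1-\kappa|\sigma-e_t|)_+$ over $t>q$ and over $t<q$. Writing $(1-z)_+=\int_0^1\mathbf 1_{y>z}\,dy$ for $z\ge0$, we obtain
$$\Phi_{\kappa,c}\le\max(g_\kappa^+,g_\kappa^-)(\sigma),\qquad g_\kappa^\pm(e)=\int_0^1|F(e\pm y/\kappa)-F(e)|\,dy .$$
As $\kappa\to\infty$, both $\kappa g_\kappa^\pm$ tend to $|F'|/2$ in $L^1(\RR)$, and so does their maximum. For large $\kappa$ they are supported where $a$ is Lipschitz. Thus, for $A'>A$ and large $\kappa$, we have $\int\Phi_{\kappa,c}\le A'/(2\kappa)$. The choice $\kappa=\sqrt{A'/(2\delta)}$ gives $M_1(\delta)\le\sqrt{2A'\delta}$ for small $\delta$.

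For the lower bound, note that $\mu_q(t)=a(e_t)$, and that $t\mapsto e_t$ maps $dt$ to $|F'(e)|\,de$. The right-hand side of \eqref{La} vanishes for $t\notin\overline I$. Hence
$$N_1(\kappa)=\int|F'(e)|\int_{-1}^1\min\Big\{a(e)-a\big(e-\tfrac{1-y}\kappa\big),\ a\big(e+\tfrac{1+y}\kappa\big)-a(e)\Big\}\,dy\,de .$$
By dominated convergence, $\kappa N_1(\kappa)\to A\int_{-1}^1(1-|y|)\,dy=A$. If $0<A'<A$, there is thus $\kappa_0>0$ with $N_1(\kappa)\ge A'/\max(\kappa,\kappa_0)$ for all $\kappa$. So $W_1(\delta)\ge2\sqrt{A'\delta}$ for small $\delta$, and \eqref{two} gives $M_1(\delta)\ge\sqrt{2A'\delta}$ for small $\delta$.\qed

\subsection{Proof of Corollary \ref{cor}}

We use the variable $s=|B(0,|x|)|$ and write $q(s)$ for $q^\sharp(s)$. After multiplying $\sigma$ by a constant, $\sigma=b_\sigma(s)=s^\gamma$. The constants $C$ and $k>0$ below depend only on the exponents and on $d$.

For $0<s<\mu$, the difference $(\mu+s)^\gamma-(\mu-s)^\gamma$ is comparable to $s\mu^{\gamma-1}$. By \eqref{N1}, $\kappa N_1(\kappa)$ is comparable to $\int_I\min(\kappa\mu_q,\mu_q^{1-\gamma})\,dt$. Assertion i) follows from monotone convergence and \eqref{KK}.

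In ii), the assumptions give $p<r<\infty$ and
\begin{equation}\label{expo}
\frac{2p-1}r-(1-\gamma)=\frac{(1+\gamma-1/p)(1-2p\theta)}{1-\theta}>0 .
\end{equation}
By Theorem \ref{thm1}, $C_0=\sup_{\delta>0}\delta^{-\theta}M_p(\delta)$.

To bound $C_0$ from above we may assume, by homogeneity, that $\|q\|_{r,\infty}=1$. The dilation $f\mapsto\ell^{1/r}f(\ell^{1/d}\cdot)$ preserves this normalization. It multiplies deficits by $\ell^{1/r-1-\gamma}$, and $L^p$ distances by the $\theta$-th power of that factor. It is therefore enough to bound $M_p(1)^p\le1+N_p(1)$ uniformly in $q$.

Put $\nu=(p-1)/r<1$ and $\mu=\mu_q(t)$. Since $q(s)\le s^{-1/r}$ and $t\le\mu^{-1/r}$, we have $|t-q(s)|^{p-1}\le\min(s,\mu)^{-\nu}$. If $\mu\le1$, take $e=\mu^\gamma-p\mu^{-\nu}$ in \eqref{Lk}. Only $s<\mu$ contributes, and $L_1(t)\le C\mu^{1-\nu}$. If $\mu>1$, take $e=\mu^\gamma$:
$$L_1(t)\le\int_0^\infty\big(p\min(s,\mu)^{-\nu}-|s^\gamma-\mu^\gamma|\big)_+ds .$$
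Outside $[\mu/2,2\mu]$ the integrand is at most $(p\min(s,1)^{-\nu}-ks^\gamma)_+$, which is integrable. Inside, it is at most $(C\mu^{-\nu}-k\mu^{\gamma-1}|s-\mu|)_+$. So $L_1(t)\le C(1+\mu^{1-\gamma-2\nu})$. The set of $t$ with $2^i<\mu_q(t)\le2^{i+1}$ has measure at most $2^{-i/r}$. Consequently
$$N_p(1)\le C\sum_{i<0}2^{i(1-p/r)}+C\sum_{i\ge0}\Big(2^{-i/r}+2^{i(1-\gamma-(2p-1)/r)}\Big),$$
which is finite by \eqref{expo}.

To bound $C_0$ from below, let $f$ be obtained from $q$ by exchanging the intervals $(s,2s)$ and $(4s,5s)$ by translation. Then $Z=\|f-q\|_{L^p}$ is finite, and
$$Z\ge s^{1/p}\big(q(2s)-q(4s)\big),\qquad D_\sigma(f)\le(5s)^\gamma(2s)^{1-1/p}Z .$$
We have $Z\le C_0D_\sigma(f)^\theta$ and $\theta(1+\gamma-1/p)=(1-\theta)(1/p-1/r)$. It follows that
$$q(2s)-q(4s)\le C\,C_0^{1/(1-\theta)}s^{-1/r}.$$
Summing over $s,2s,4s,\dots$ and using $q(\infty)=0$ gives $\|q\|_{r,\infty}\le C\,C_0^{1/(1-\theta)}$.\qed

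\section{Proofs of the applications}

\subsection{The Vlasov--Poisson system: proof of Theorem \ref{thmVP}}

The potential $\phi_{f_0}$ is continuous, negative, and tends to $0$ at infinity. Hence
$$a_\sigma(e)=\frac{8\pi\sqrt2}3\int_{\RR^3}\big(e-\phi_{f_0}(x)\big)_+^{3/2}dx$$
is $C^1$ for $e<0$ and infinite for $e>0$, and $|b_\sigma|\le\|\phi_{f_0}\|_{L^\infty}$. Expanding the quadratic part of $\cH$ gives
$$\int\sigma(f-f_0)\,dxdv=\cH(f)-\cH(f_0)+\tfrac12\|\nabla\phi_f-\nabla\phi_{f_0}\|_{L^2}^2 .$$
By \eqref{def1} and $D_\sigma(f_0)=0$,
$$0\le D_\sigma(f)=\int\sigma(f-f_0)\,dxdv-\int b_\sigma(f^\sharp-f_0^\sharp)\,ds\le\Delta(f).$$
We may take $F$ constant below $\min\phi_{f_0}$, and then Theorem \ref{thm2} iii) applies. Together with \eqref{main}, it proves the last assertion. Theorem \ref{thm1} ii) gives $M_1\le2\|f_0\|_{L^1}$ and $M_p^p\le\|f_0\|_{L^\infty}^{p-1}M_1$. Thus $M_p(\delta)\le C(f_0,p)\delta^{1/(2p)}$ for all $\delta$, and \eqref{main} proves the first assertion.\qed

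\subsection{The 2D Euler system: proof of Theorem \ref{thmE}}

Take $\sigma=|x|^2$. By \eqref{def1} and the assumptions on the solution,
$$D_\sigma(\omega(t))\le D_\sigma(\omega_{in})=\int|x|^2(\omega_{in}-\omega_{in}^*)\,dx .$$
Moreover $\|\omega(t)^*-q\|_{L^p}=\|\omega_{in}^*-q\|_{L^p}\le\|\omega_{in}-q\|_{L^p}$, since the Schwarz rearrangement is a contraction in $L^p$ \cite[Theorem 3.5]{LL}. The estimate is now Corollary \ref{cor} ii) with $\gamma=1$.

If $q$ is supported in $B(0,R)$, then $e=\mu_q(\lambda)/\pi\in[0,R^2]$ for every level $\lambda>0$. With this $e$, Lemma \ref{lem1} i) bounds $D_\sigma[\{\omega_{in}>\lambda\}]$ by the integral of $\max(|x|^2,R^2)$ over $\{\omega_{in}>\lambda\}\triangle\{q>\lambda\}$. Integration in $\lambda$ gives the last assertion.\qed

\subsection{The Talenti inequality: proof of Theorem \ref{thmT}}

Consider the profile $q^\sharp$ on the interval $(0,|B|)$, with the weight $b(s)=(s/|B|)^{2/d}$. Since $b'$ is bounded below by a positive constant and $I$ is bounded, \eqref{N1} gives $N_1(\kappa)\le C/\kappa$. For $t$ in a compact subinterval of $I$, $\mu_q(t)$ stays in a compact subset of $(0,|B|)$, near which $b$ is Lipschitz. So also $N_1(\kappa)\ge1/(C\kappa)$ for large $\kappa$. By \eqref{two}, $M_1(\delta)$ is comparable to $\sqrt\delta$ for small $\delta$. Theorem \ref{thm1} ii) then provides a \emph{radial} $f\sim q$ on $B$ such that $\int|x|^2(f-q)\le\delta$ and $\|f-q\|_{L^1}$ is comparable to $\sqrt\delta$.

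Talenti's theorem \cite{T} states that $0\le u_f^*\le u_q$. The function $j$ is Lipschitz on $[0,\|u_q\|_{L^\infty}]$. Testing the equations with $(1-|x|^2)/(2d)$, we obtain
$$\int_Bj(u_q)-\int_Bj(u_f)\le C\int_B(u_q-u_f^*)=C\int_B(u_q-u_f)=\frac C{2d}\int_B|x|^2(f-q)\le C\delta .$$

It remains to take translations into account. Let $q_z=q(\cdot-z)$. The superlevel sets of $q$ are balls, so $\|q-q_z\|_{L^1}$ is nondecreasing in $|z|$. Since $f$ and $q$ are even, $\|f-q_{-z}\|_{L^1}=\|f-q_z\|_{L^1}$. Hence
$$\|q-q_z\|_{L^1}\le\|q_{-z}-q_z\|_{L^1}\le2\|f-q_z\|_{L^1}.$$
Thus $\|f-q\|_{L^1}\le3\inf_z\|f-q_z\|_{L^1}\le3\|f-q\|_{L^1}$, which completes the proof.\qed

\end{document}
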